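\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\clsp{\overline{\operatorname{span}}}
\def\KMS{\operatorname{KMS}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\QQ{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[MF flows and their KMS states]{MF flows on simple $C^*$-algebras and their KMS states}
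\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55 (primary); 46L30, 46L40 (secondary)}

\begin{abstract}
An approximately inner flow on a unital MF $C^*$-algebra is an MF flow, and an MF flow
has KMS states at all inverse temperatures. Kishimoto asked whether these implications can
be reversed for simple $C^*$-algebras. We show that neither can, even when the algebra has
a unique trace. The first converse also fails for a simple nuclear $C^*$-algebra, and for a
non-simple AF algebra. To disprove the second, we realise a KMS simplex as a projective
limit that collapses to a point at inverse temperature zero, but at every other inverse
temperature retains a trace violating the Connes embedding property. We then adjoin a
unitary whose KMS condition cannot be met by a limit of Gibbs states on matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

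This paper settles a question of Kishimoto \cite{Kis14} about the extent to which the KMS
states of a flow detect approximation by bounded Hamiltonians. Powers and Sakai \cite{PS}
proved that an approximately inner flow on a unital $C^*$-algebra with a trace has KMS
states at all inverse temperatures, and conjectured that every flow on a UHF algebra is
approximately inner. Kishimoto \cite{Kis03} found a flow on a simple AF algebra that is not
approximately inner, and Matui and Sato \cite{MS} disproved the conjecture itself. There
are now many constructions of flows with prescribed KMS states on simple $C^*$-algebras
\cite{Th21, ET, EST, ES, Neagu}. They produce flows that fail to be approximately inner for
a simple reason: some inverse temperature is missing.

The MF flows, which grew out of Kishimoto and Robinson's work on quasidiagonality
\cite{KR, Kis12}, are the flows that can be approximated in norm by Hamiltonian dynamics on
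matrix algebras. For a flow on a separable unital MF $C^*$-algebra we have
\begin{equation}\label{eq:chain}
\text{approximately inner}\ \Longrightarrow\ \text{MF}\ \Longrightarrow\
\text{KMS states at all inverse temperatures.}
\end{equation}
In \cite[Section~2]{Kis14}, Kishimoto poses the problem of whether either implication can
be reversed for simple $C^*$-algebras. In the introduction to that paper he also asks
whether the first can be reversed for AF algebras. The closest earlier results that we know
of are in the same paper. It exhibits an MF flow that is not approximately inner on a
non-prime extension of $C(\mathbb{T})$. It then examines simple candidates, namely
translation-invariant spin dynamics on $(\bigotimes_{\Z^d} M_k) \rtimes \Z^d$, and finds
that they are approximately inner after all.

Our main result, Theorem~\ref{thm:main}, answers these questions in the negative. We
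construct a simple MF $C^*$-algebra with a unique trace, and a flow on it that has KMS
states at all inverse temperatures but is not MF. We also construct MF flows that are not
approximately inner on three algebras: a simple exact $C^*$-algebra with a unique trace, a
simple nuclear $C^*$-algebra, and an AF algebra. The first construction uses the negative
solution of the Connes embedding problem \cite{JNVWY}, and the other three do not.

The method for the first construction comes from Brownlowe, Hawkins and Sims' study of
Toeplitz noncommutative solenoids \cite{BHS}. They compute the KMS simplex of a direct
limit as a projective limit. The connecting maps are not surjective, so compatibility along
a geometric sequence of scales decides which states of the first algebra survive. In their
setting one state survives at inverse temperature zero, and a large simplex survives at
positive inverse temperatures. We run this analysis backwards, choosing the connecting maps
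to obtain the survivors that we want. At inverse temperature zero we keep only a trace
built from finite-dimensional representations. At every other inverse temperature we keep a
copy of the whole trace simplex of $C^*(\F_\infty)$, non-amenable traces included. In
\cite{BHS} the KMS condition for a generating isometry cuts down the simplex through a
subinvariance relation. Here that role is played by a unitary, whose KMS condition is a
single linear equation. We arrange that the equation has a solution at every inverse
temperature, but no amenable solution at inverse temperature~1.

Several other ingredients have earlier sources. Our direct limit is of the type introduced
by Goodearl \cite{Good} and used by Dadarlat \cite{Dad} and Brown \cite{NBrown} to build
simple non-nuclear algebras. Direct limits of inner flows with one trace and many KMS
states appear in \cite{Th20}. Our flows on Bernoulli crossed products are noncommutative
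relatives of the wreath-product flows of Christensen and Vaes \cite{CV}. The matrix models
for free-group crossed products follow Kerr and Nowak \cite{KN}. Rotation numbers
\cite{dlHS} and spectral gap \cite{Eff} are standard obstructions to approximate innerness;
our contribution is to combine them with simplicity and the MF property.

The paper is organised in the following way. Section~\ref{sec:background} collects
background. In Section~\ref{sec:MF} we state the main theorem, and show that an MF flow
has, at each inverse temperature, a KMS state that is amenable on any given invariant copy
of $C^*(\F_\infty)$ fixed pointwise by the flow. In Section~\ref{sec:Bernoulli} we
associate a flow on a Bernoulli crossed product to a flow and one of its fixed elements,
and determine its inverse temperatures. Section~\ref{sec:limit} contains the direct limit
and the computation of its KMS states. In Section~\ref{sec:notAI} we build the MF flows
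that are not approximately inner, and in Section~\ref{sec:mainproof} we assemble the proof.

\section{Preliminaries}\label{sec:background}

All tensor products are minimal. A \emph{trace} is a tracial state, and $T(A)$ is the set
of traces of $A$. We write $\tr$ for the normalised trace and $\Tr$ for the usual trace on
a matrix algebra.

\subsection*{Flows and KMS states}
A \emph{flow} is a strongly continuous action $\alpha$ of $\R$ on a $C^*$-algebra $A$. For
$\beta \neq 0$, a state $\phi$ is a \emph{$\KMS_\beta$ state} if $\phi(xy) = \phi(y
\alpha_{i\beta}(x))$ for all analytic $x, y$. It is enough to check this on a dense
invariant $*$-subalgebra of analytic elements. A \emph{$\KMS_0$ state} is an invariant
trace. We write $\KMS_\beta(A, \alpha)$ for the set of $\KMS_\beta$ states, and refer to
\cite{BR} for the theory.

Tensor products and weak$^*$ limits of $\KMS_\beta$ states are $\KMS_\beta$ states. If $b$
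is fixed by a flow $\sigma$ on $B$ and $\psi \in \KMS_\beta(B, \sigma)$, then $\psi(bx) =
\psi(xb)$ for all $x$. If $b$ is also self-adjoint, then
\[
\sigma^b_t := \Ad e^{itb} \circ \sigma_t
\]
is a flow, and $\psi(e^{-\beta b}\,\cdot\,)$ is a positive multiple of a $\KMS_\beta$ state
for $\sigma^b$. In particular, for unital $D$ and self-adjoint $k \in M_n$, the
$\KMS_\beta$ states for $\id \otimes \Ad e^{itk}$ on $D \otimes M_n$ are exactly the states
$\tau \otimes \omega$, where $\tau \in T(D)$ and $\omega$ is the Gibbs state $\Tr(e^{-\beta
k}\,\cdot\,)/\Tr(e^{-\beta k})$.

The next result is stated in \cite{BHS} for $\beta \ge 0$. Reversing the flows gives it for
$\beta < 0$.

\begin{proposition}[{\cite[Proposition~3.1]{BHS}}]\label{prop:BHS}
Let $\sigma^n$ be flows on unital $C^*$-algebras $B_n$, and let $B_{n-1} \to B_n$ be
injective unital equivariant homomorphisms. The $\sigma^n$ induce a flow $\sigma$ on $B =
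\varinjlim B_n$. For each $\beta \in \R$, restriction is an affine homeomorphism of
$\KMS_\beta(B, \sigma)$ onto $\varprojlim \KMS_\beta(B_n, \sigma^n)$.
\end{proposition}

\subsection*{Approximately inner flows and MF flows}
A flow $\alpha$ on $A$ is \emph{approximately inner} if there are self-adjoint $h_n \in A$
such that $e^{ith_n} x e^{-ith_n} \to \alpha_t(x)$ for each $x \in A$, uniformly for $t$ in
compact sets.

Given a sequence $(k_n)$, put $\QQ = \prod M_{k_n} / \bigoplus M_{k_n}$, and write $[X_n]$
for the class of a bounded sequence $(X_n)$. A separable $C^*$-algebra is \emph{MF} if it
embeds in some such $\QQ$. Given self-adjoint $H_n \in M_{k_n}$, let $\alpha^H_t = \prod_n
\Ad e^{itH_n}$. Let $\MM_H$ be the $C^*$-algebra of all $X \in \prod M_{k_n}$ for which $t
\mapsto \alpha^H_t(X)$ is norm continuous, and let $\QQ_H = \MM_H / \bigoplus M_{k_n}
\subseteq \QQ$. We also write $\alpha^H_t$ for the induced automorphisms of $\QQ$. As in
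\cite{Kis14}, a flow $\alpha$ on a separable $C^*$-algebra $A$ is an \emph{MF flow} if
there is an equivariant embedding of $(A, \alpha)$ in some $(\QQ_H, \alpha^H)$.

\begin{remark}\label{rem:generators}
Suppose that $A$ is simple and unital, and that $\Phi : A \to \QQ$ is a unital
homomorphism. Then $\Phi$ is injective. The elements $x$ such that $\Phi(x) \in \QQ_H$ and
$\Phi(\alpha_t(x)) = \alpha^H_t(\Phi(x))$ for all $t$ form a $C^*$-subalgebra. So to see
that $\alpha$ is MF, it suffices to check these two conditions on generators.
\end{remark}

\subsection*{Amenable traces}
A trace $\tau$ on a unital $C^*$-algebra $D$ is \emph{amenable} if there are a unital
representation $\pi : D \to B(\HH)$ and a state $\omega$ of $B(\HH)$ such that $\omega
\circ \pi = \tau$ and $\omega(\pi(x) T) = \omega(T \pi(x))$ for all $x \in D$ and $T \in
B(\HH)$. (By adding a direct summand we can always make $\pi$ faithful.) The amenable
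traces form a weak$^*$-closed face of $T(D)$ \cite[Proposition~6.3.7]{BO}. If $D$ is
separable and $\tau$ is amenable, then $\pi_\tau(D)''$ embeds in an ultrapower
$\mathcal{R}^\omega$ of the hyperfinite II$_1$ factor; this follows from
\cite[Theorem~6.2.7]{BO}. We will use the following theorem once, in
Lemma~\ref{lem:seed}.

\begin{thm}[{\cite{JNVWY}}]\label{thm:CEP}
There is a II$_1$ factor with separable predual that does not embed in
$\mathcal{R}^\omega$.
\end{thm}

\section{MF flows and their KMS structure}\label{sec:MF}

We can now state the theorem that we are aiming for.

\begin{thm}\label{thm:main}
Neither implication in~\eqref{eq:chain} can be reversed for simple $C^*$-algebras. More
precisely, each of the following exists.
\begin{enumerate}
\item A unital separable simple MF $C^*$-algebra with a unique trace, carrying a flow that
    has a $\KMS_\beta$ state for every $\beta \in \R$ but is not an MF flow.
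\item A unital separable simple exact $C^*$-algebra with a unique trace, carrying an MF
    flow that is not approximately inner.
\item A unital separable simple nuclear $C^*$-algebra carrying an MF flow that is not
    approximately inner.
\end{enumerate}
There is also a unital (non-simple) AF algebra carrying an MF flow that is not
approximately inner.
\end{thm}

For part~(1) we need a property of MF flows that is stronger than the existence of KMS
states. The following refines \cite[Proposition~2.1]{Kis14}.

\begin{proposition}\label{prop:amenableKMS}
Let $\alpha$ be an MF flow on a unital $C^*$-algebra $A$, and let $\kappa : C^*(\F_\infty)
\to A$ be a unital homomorphism whose range is fixed pointwise by $\alpha$. For each $\beta
\in \R$ there exists $\phi \in \KMS_\beta(A, \alpha)$ such that $\phi \circ \kappa$ is an
amenable trace.
\end{proposition}

We begin with a lifting lemma.

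\begin{lemma}\label{lem:lift}
Every $\alpha^H$-fixed $x \in \QQ_H$ has a lift $(Y_n)$ such that $\|[H_n, Y_n]\| \to 0$.
If $x$ is a projection or a unitary, then the $Y_n$ can be taken to be projections or
unitaries respectively.
\end{lemma}
\begin{proof}
Take a lift $X \in \MM_H$, self-adjoint if $x$ is, and a real function $f \in
C_c^\infty(\R)$ with integral~1. Then $Y = \int f(t) \alpha^H_t(X)\,dt$ lifts $x$. The
sequence $(i[H_n, Y_n])_n$ equals $-\int f'(t) \alpha^H_t(X)\,dt$, whose image in $\QQ_H$
is $-(\int f') x = 0$. This proves the first statement.

If $x$ is a projection, replace $Y_n$, for large $n$, by its spectral projection for the
part of the spectrum near~1. If $x$ is a unitary, replace $Y_n$, for large $n$, by $Y_n
(Y_n^* Y_n)^{-1/2}$. The holomorphic functional calculus and the identity $[H, (z -
Y)^{-1}] = (z - Y)^{-1} [H, Y] (z - Y)^{-1}$ show that the commutators with $H_n$ still
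tend to zero. Set the finitely many remaining terms equal to~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amenableKMS}]
Let $\iota : A \to \QQ_H$ be an equivariant embedding. We first make $\iota$ unital. Lift
$\iota(1)$ to projections $p_n$ as in Lemma~\ref{lem:lift}. Replacing $H_n$ by $p_n H_n p_n
+ (1 - p_n) H_n (1 - p_n)$ changes it by a null sequence, and so changes neither $\QQ_H$
nor the flow on it. Now compress by $p_n$ and discard those $n$ with $p_n = 0$.

For a self-adjoint matrix $K$, write $\rho(K) = e^{-\beta K} / \Tr(e^{-\beta K})$. Put
$\rho_n = \rho(H_n)$ and fix a free ultrafilter $\mathcal{U}$. Each $X \mapsto \Tr(\rho_n
X_n)$ is a $\KMS_\beta$ state of $\MM_H$. Their limit along $\mathcal{U}$ vanishes on
$\bigoplus M_{k_n}$, so it descends to a $\KMS_\beta$ state of $\QQ_H$. Let $\phi$ be the
composition of this state with $\iota$.

We claim that
\begin{equation}\label{eq:Gibbs}
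\|\rho(K) - \rho(K')\|_1 \le 2 |\beta|\, \|K - K'\|,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. To see this, put $V = K' - K$ and $K_s = K + sV$.
Duhamel's formula and H\"older's inequality give
\[
\Big\| \frac{d}{ds} e^{-\beta K_s} \Big\|_1
    = |\beta| \Big\| \int_0^1 e^{-r\beta K_s} V e^{-(1-r)\beta K_s}\,dr \Big\|_1
    \le |\beta|\, \|V\| \Tr(e^{-\beta K_s}).
\]
The derivative of $\Tr(e^{-\beta K_s})$ obeys the same bound. So $\|\frac{d}{ds}
\rho(K_s)\|_1 \le 2|\beta|\,\|V\|$, and~\eqref{eq:Gibbs} follows.

Let $g_1, g_2, \dots$ be the free generators of $\F_\infty$. Lift each $\iota(\kappa(g_j))$
to unitaries $w_{j,n}$ as in Lemma~\ref{lem:lift}, and define $\pi_n : C^*(\F_\infty) \to
M_{k_n}$ by $\pi_n(g_j) = w_{j,n}$. Then $[\pi_n(x)] = \iota(\kappa(x))$ for all $x$.
By~\eqref{eq:Gibbs},
\[
\|w_{j,n}^* \rho_n w_{j,n} - \rho_n\|_1 \le 2|\beta|\, \|[H_n, w_{j,n}]\| \to 0
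    \quad\text{for each $j$.}
\]
Let $\pi = \bigoplus \pi_n$ act on $\HH = \bigoplus \C^{k_n}$. For $T \in B(\HH)$ put
$\omega(T) = \lim_{\mathcal{U}} \Tr(\rho_n T_{nn})$, where $T_{nn}$ is the $n$th diagonal
block of $T$. Then $\omega \circ \pi = \phi \circ \kappa$, and $\omega$ is invariant under
each $\Ad \pi(g_j)$. Hence $\omega(\pi(x) T) = \omega(T \pi(x))$ for all $x$ and $T$, so
$\phi \circ \kappa$ is an amenable trace.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-algebras from Bernoulli shifts}\label{sec:Bernoulli}

Throughout this section $B \neq \C$ is a unital separable simple $C^*$-algebra, and $G$ is
$\Z$ or the free group $\F_2$.

\begin{notation}\label{ntn:Bernoulli}
Let $C = \bigotimes_G B$. For $x \in B$, write $x^{(k)}$ for the copy of $x$ in the factor
indexed by $k \in G$. An element of $C$ is \emph{local} if it involves only finitely many
factors. The shift $\theta$ is given by $\theta_g(x^{(k)}) = x^{(gk)}$, and we define
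\[
A(B, G) := C \rtimes_{\theta, r} G.
\]
We write $u_g$ for the unitary implementing $\theta_g$, and $E : A(B, G) \to C$ for the
canonical expectation. For $\tau \in T(B)$, the state $\tilde\tau := \tau^{\otimes G} \circ
E$ is a trace of $A(B, G)$. When $G = \Z$ we write $\theta$ and $u$ for $\theta_1$ and
$u_1$.
\end{notation}

\begin{lemma}\label{lem:simple}
The algebra $A(B, G)$ is simple. If $B$ has a unique trace $\tau$ and contains a unitary
$w$ with $\tau(w) = 0$, then $\tilde\tau$ is the only trace of $A(B, G)$.
\end{lemma}
\begin{proof}
Minimal tensor products and direct limits of simple algebras are simple, so $C$ is simple.
Fix $g \neq e$, and take $x, y \in B$ that do not commute. If $\theta_g$ were inner, then
$\|x^{(gk)} - x^{(k)}\|$ would tend to $0$ as $k \to \infty$ in $G$. This is impossible,
because $y^{(k)}$ commutes with $x^{(gk)}$ while $\|[x^{(k)}, y^{(k)}]\| = \|[x, y]\|$. The
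reduced crossed product of a simple $C^*$-algebra by an outer action of a discrete group is
simple \cite[Theorem~3.1]{Kis81}, so $A(B, G)$ is simple.

Now let $\tau'$ be a trace of $A(B, G)$. If $y \in C_+$ commutes with the $k$th factor,
then $x \mapsto \tau'(x^{(k)} y)$ is a multiple of $\tau$. So induction gives $\tau'|_C =
\tau^{\otimes G}$. Fix $g \neq e$, a local $x$, and $m \ge 1$. Choose $k_1, \dots, k_m$
such that the $2m$ points $k_i$ and $gk_i$ are distinct and lie outside the support of $x$.
Conjugating $x u_g$ by the $w^{(k_i)}$ and averaging gives $\tau'(x u_g) = \tau'(x v u_g)$,
where
\[
v = \frac1m \sum_{i=1}^m w^{(k_i)} (w^*)^{(gk_i)}.
\]
Since $\tau'(v^* v) = 1/m$, we obtain $|\tau'(x u_g)| \le \|x\| m^{-1/2}$. So $\tau'(x u_g)
= 0$, and $\tau' = \tilde\tau$.
\end{proof}

For the rest of the section we take $G = \Z$, and fix a flow $\sigma$ on $B$ and a
self-adjoint $b \in B$ that is fixed by $\sigma$. We use different flows on the two halves
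of $\Z$, setting
\[
\alpha_t = \Big(\bigotimes_{n < 0} \sigma_t\Big) \otimes \Big(\bigotimes_{n \ge 0} \sigma^b_t\Big)
    \quad\text{on $C$.}
\]
The automorphisms $\alpha_t$ and $\theta \alpha_t \theta^{-1}$ differ only in the factor
indexed by $0$, and $\alpha_t = \Ad e^{itb^{(0)}} \circ \theta \alpha_t \theta^{-1}$. Since
$\alpha$ fixes $b^{(0)}$, the following makes sense.

\begin{definition}\label{def:flow}
The \emph{flow associated to $(B, \sigma, b)$} is the extension of $\alpha$ to $A(B, \Z)$
such that $\alpha_t(u) = e^{itb^{(0)}} u$.
\end{definition}

Its inverse temperatures are determined by one linear equation on the KMS simplex of $B$.

\begin{proposition}\label{prop:balance}
Let $\alpha$ be the flow associated to $(B, \sigma, b)$, and let $\beta \in \R$. A state
$\psi$ of $B$ has the form $x \mapsto \phi(x^{(-1)})$ for some $\phi \in \KMS_\beta(A(B,
\Z), \alpha)$ if and only if
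\begin{equation}\label{eq:balance}
\psi \in \KMS_\beta(B, \sigma) \quad\text{and}\quad \psi(e^{-\beta b}) = 1.
\end{equation}
\end{proposition}
\begin{proof}
The unitary $u$ is analytic, with $\alpha_{i\beta}(u) = e^{-\beta b^{(0)}} u$. If $\phi$ is
a $\KMS_\beta$ state, then its restriction to the factor indexed by $-1$ is $\KMS_\beta$
for $\sigma$, and
\[
1 = \phi(u u^*) = \phi\big(u^* e^{-\beta b^{(0)}} u\big) = \phi\big(e^{-\beta b^{(-1)}}\big).
\]

Conversely, suppose that $\psi$ satisfies~\eqref{eq:balance}. Then $\psi' := \psi(e^{-\beta
b}\,\cdot\,)$ is a $\KMS_\beta$ state for $\sigma^b$. So $\Psi := (\bigotimes_{n<0} \psi)
\otimes (\bigotimes_{n \ge 0} \psi')$ is a $\KMS_\beta$ state of $C$, and it satisfies
\begin{equation}\label{eq:conformal}
\Psi(\theta(y)) = \Psi\big(y\, e^{-\beta b^{(-1)}}\big) \quad\text{for all $y \in C$.}
\end{equation}
Put $\phi = \Psi \circ E$. Since $E$ commutes with $\alpha$, the state $\phi$ is invariant.
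Let $\mathcal{S}$ be the set of analytic $x$ such that $\phi(xz) = \phi(z
\alpha_{i\beta}(x))$ for all $z \in A(B, \Z)$. Then $\mathcal{S}$ is an algebra, and
membership can be tested on the elements $z = y u^k$ with $y \in C$.

If $x \in C$ is analytic, then both sides vanish for $k \neq 0$, and they agree for $k = 0$
because $\Psi$ is KMS. If $x = u$, then both sides vanish for $k \neq -1$, and they agree
for $k = -1$ by~\eqref{eq:conformal}. Applying the identity for $u$ to $u^* z
\alpha_{i\beta}(u^*)$ in place of $z$ shows that $u^* \in \mathcal{S}$. So $\mathcal{S}$
contains a dense invariant $*$-subalgebra, and $\phi$ is a $\KMS_\beta$ state with the
required restriction.
\end{proof}

We obtain matrix models by closing a long interval of $\Z$ into a circle. This always works
for the algebra. For the flow it creates a second junction between $\sigma$ and $\sigma^b$,
and we need a hypothesis that allows us to hide it.

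\begin{proposition}\label{prop:MFmodels}
Let $B_0 \subseteq B_1 \subseteq \cdots$ be unital $C^*$-subalgebras of $B$ with dense
union, and suppose that there are unital homomorphisms $\varpi_m : B_m \to M_{r_m}$.
\begin{enumerate}
\item The algebra $A(B, \Z)$ is MF.
\item Suppose further that $b \in B_0$, that each $B_m$ is $\sigma$-invariant, and that
    there are self-adjoint $h_m \in M_{r_m}$ such that $\varpi_m \circ \sigma_t = \Ad
    e^{ith_m} \circ \varpi_m$ on $B_m$ and $h_m + \varpi_m(b)$ is unitarily equivalent to
    $h_m$. Then the flow associated to $(B, \sigma, b)$ is MF.
\end{enumerate}
\end{proposition}
\begin{proof}
The algebras $C_m = \bigotimes_{n=-m}^m B_m$ increase and have dense union in $C$. Let
$\Pi_m : C_m \to \bigotimes_{n=-m}^m M_{r_m}$ be the tensor power of $\varpi_m$. For $x \in
\bigcup_m C_m$ the matrix $\Pi_m(x)$ is defined for large $m$. The map $x \mapsto
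[\Pi_m(x)]$ is a contractive unital $*$-homomorphism, so it extends to $\Pi : C \to \QQ$.

Let $T_m$ be the unitary that permutes the tensor factors cyclically, moving factor $n$ to
$n + 1$ and factor $m$ to $-m$. For any unitaries $w_m \in M_{r_m}$, put $V_m = w_m^{(-m)}
T_m$. If $x \in C_l$ and $m > l$, then $V_m \Pi_m(x) V_m^* = \Pi_m(\theta(x))$. Since the
full and reduced crossed products by $\Z$ coincide, $\Pi$ extends to a unital homomorphism
$\Phi : A(B, \Z) \to \QQ$ with $\Phi(u) = [V_m]$. It is injective by
Lemma~\ref{lem:simple}, which proves~(1).

For~(2), put $h'_m = h_m + \varpi_m(b)$, and choose $w_m$ so that $w_m h'_m w_m^* = h_m$.
Since $b$ is fixed, $\varpi_m(b)$ commutes with $h_m$. Let
\[
H_m = \sum_{n=-m}^{-1} h_m^{(n)} + \sum_{n=0}^{m} (h'_m)^{(n)}.
\]
Then $\Ad e^{itH_m} \circ \Pi_m = \Pi_m \circ \alpha_t$ on $C_m$. For $m \ge 1$ we have
$V_m H_m V_m^* = H_m - \varpi_m(b)^{(0)}$, and hence
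\[
e^{itH_m} V_m e^{-itH_m} = \Pi_m\big(e^{itb^{(0)}}\big) V_m.
\]
These formulas show that the lifts $(\Pi_m(x))$ and $(V_m)$ belong to $\MM_H$, and that
$\Phi$ is equivariant on the generators. Now apply Remark~\ref{rem:generators}.
\end{proof}

Approximate innerness imposes a condition on every trace.

\begin{lemma}\label{lem:rotation}
If the flow associated to $(B, \sigma, b)$ is approximately inner, then $\tau(b) = 0$ for
all $\tau \in T(B)$.
\end{lemma}
\begin{proof}
For a $C^1$ path $v$ of unitaries in $A(B, \Z)$, put $\Delta(v) = \int_0^1
\tilde\tau(v'(t) v(t)^*)\,dt$, as in \cite{dlHS}. Since $\tilde\tau$ is a trace, $\Delta$
takes pointwise products to sums. If $v(0) = 1$ and $\sup_t \|v(t) - 1\| < 1$, then
$\Delta(v) = \tilde\tau(\log v(1))$.

Suppose that $\Ad e^{ith_n} \to \alpha_t$. The paths $c_n(t) = e^{ith_n} u e^{-ith_n} u^*$
converge uniformly on $[0,1]$ to $c(t) = e^{itb^{(0)}}$. We have $\Delta(c_n) = 0$ and
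$\Delta(c) = i\tau(b)$. So $i\tau(b) = \Delta(c_n^* c) = \tilde\tau(\log(c_n(1)^* c(1)))$
for large $n$, and the right-hand side tends to $0$.
\end{proof}

\section{A direct limit and its KMS structure}\label{sec:limit}

In this section we construct the triple $(B, \sigma, b)$ needed for
Theorem~\ref{thm:main}(1). The first algebra in the direct system is
\[
D := C^*(\F_\infty) \oplus \C \oplus M_2(C([-1,1])).
\]
Let $\chi$ be the trivial character of $C^*(\F_\infty)$, and define $\kappa :
C^*(\F_\infty) \to D$ by $\kappa(x) = (x, \chi(x), \chi(x) 1)$.

\begin{lemma}\label{lem:seed}
There is a self-adjoint $b \in D$ with the following properties.
\begin{enumerate}
\item There are $\tau_+, \tau_- \in T(D)$ such that $\tau_\pm(f(b)) = f(\pm 1)$ for all $f
    \in C(\R)$.
\item If $\tau \in T(D)$ and $\tau \circ \kappa$ is amenable, then $\tau(e^{-b}) > 1$.
\item There are unital homomorphisms $\pi_n : D \to M_{d_n}$, for $n \ge 1$, such that
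    $\tr(\pi_n(b)) = 0$ for all $n$ and $\bigoplus_{n > m} \pi_n$ is faithful for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a factor as in Theorem~\ref{thm:CEP}, with trace $\tau_M$. By Dixmier's
averaging theorem, for each $x \in M$ the scalar $\tau_M(x) 1$ lies in the norm-closed
convex hull of countably many unitary conjugates of $x$. Start with a separable weakly
dense unital $C^*$-subalgebra of $M$, adjoin such unitaries for a dense sequence of its
elements, and iterate. This produces a separable weakly dense unital $C^*$-subalgebra $M_0$
whose only trace is $\tau_M$.

Choose a surjection $\eta : C^*(\F_\infty) \to M_0$ and a strictly positive element $a$ of
$\ker\eta$. A trace that vanishes at $a$ vanishes on $\ker\eta$, and so equals $\tau_M
\circ \eta$. This trace generates $M$, so it is not amenable. The amenable traces form a
compact set, so there exists $\delta > 0$ such that $\tau(a) \ge \delta$ for every amenable
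trace $\tau$ of $C^*(\F_\infty)$. Define $b = (b_1, b_2, b_3)$ by
\[
b_1 = 1 - 2\delta^{-1} a, \qquad b_2 = -1, \qquad b_3(s) = \diag(s + 2, s - 2).
\]

For~(1), let $\tau_+$ be $\tau_M \circ \eta$ on the first summand, and let $\tau_-$ be
evaluation on the second.

For~(2), write $\tau = \sum_{i=1}^3 c_i \tau_i$ as a convex combination of traces of the
three summands. Then $\tau \circ \kappa = c_1 \tau_1 + (1 - c_1) \chi$. The amenable traces
form a face, so if $c_1 > 0$ then $\tau_1$ is amenable. In that case $\tau_1(b_1) \le -1$,
and Jensen's inequality gives $\tau_1(e^{-b_1}) \ge e$. We also have $\tau_2(e^{-b_2}) = e$
and $\tau_3(e^{-b_3}) \ge e^{-1} \cosh 2 > 1$. So $\tau(e^{-b}) > 1$.

For~(3), recall that $C^*(\F_\infty)$ is residually finite dimensional \cite{Choi}, and
hence so is $D$. Choose a separating sequence $(\pi'_n)$ of unital finite-dimensional
representations in which each term occurs infinitely often. Put $r = \Tr(\pi'_n(b))$, and
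take an integer $l > |r|/2$. Let $\pi_n$ be the direct sum of $\pi'_n$ and $l$ copies of
evaluation of the third summand at $s = -r/(2l)$. Then $\Tr(\pi_n(b)) = r + 2ls = 0$.
\end{proof}

\begin{notation}\label{ntn:limit}
Fix $b$ and $(\pi_n)$ as in Lemma~\ref{lem:seed}, and put $L = \|b\| \ge 1$. For $n \ge 1$
let
\[
\lambda_n = 2^{n-1} L^2, \qquad F_n = M_{d_n} \otimes M_3, \qquad
k_n = 1 \otimes \diag(\lambda_n, -\lambda_n, 0) \in F_n.
\]
Let $B_0 = D$ with the trivial flow, and let $B_n = D \otimes F_1 \otimes \cdots \otimes
F_n$ with the flow $\sigma^n_t = \id \otimes \Ad e^{itk_1} \otimes \cdots \otimes \Ad
e^{itk_n}$. Define $B_{n-1} \to B_n$ by
\begin{equation}\label{eq:connecting}
x \otimes y \mapsto x \otimes y \otimes \big(1 \otimes (e_{11} + e_{22})\big)
    + 1 \otimes y \otimes \big(\pi_n(x) \otimes e_{33}\big)
\end{equation}
for $x \in D$ and $y \in F_1 \otimes \cdots \otimes F_{n-1}$. These homomorphisms are
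unital and injective. They are equivariant because $k_n$ commutes with the last tensor
factor of each term in~\eqref{eq:connecting}. We write $(B, \sigma)$ for the direct limit,
and regard the $B_n$ as subalgebras of $B$. In particular, $D \subseteq B$ is fixed
pointwise by $\sigma$.
\end{notation}

\begin{lemma}\label{lem:Bsimple}
The algebra $B$ is simple.
\end{lemma}
\begin{proof}
A nonzero ideal $I$ of $B$ contains a nonzero element $x$ of some $B_m$. Choose $n > m$
such that $(\pi_n \otimes \id)(x) \neq 0$. Multiply the image of $x$ in $B_n$ by $1 \otimes
e_{11} \in F_j$ for each $m < j < n$, and by $1 \otimes e_{33} \in F_n$.
By~\eqref{eq:connecting}, the result is a nonzero element of $1 \otimes F_1 \otimes \cdots
\otimes F_n$. This is a full matrix algebra containing the unit of $B$, so $I = B$.
\end{proof}

The KMS structure of $(B, \sigma)$ is governed by the numbers
\[
q_n(\beta) = \frac{2\cosh(\beta\lambda_n)}{2\cosh(\beta\lambda_n) + 1}
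\qquad\text{and}\qquad q(\beta) = \prod_{n=1}^\infty q_n(\beta).
\]

\begin{thm}\label{thm:limitKMS}
The algebra $B$ has a unique trace. For $\beta \neq 0$ we have
\begin{equation}\label{eq:qbound}
1 - e^{-|\beta| L^2} \le q(\beta) < 1,
\end{equation}
and there is an affine bijection $\tau \mapsto \psi_{\beta,\tau}$ of $T(D)$ onto
$\KMS_\beta(B, \sigma)$ such that
\begin{equation}\label{eq:restriction}
\psi_{\beta,\tau}|_D = q(\beta) \tau + (1 - q(\beta)) \nu_\beta.
\end{equation}
Here $\nu_\beta$ is a trace of $D$ that does not depend on $\tau$ and satisfies
$\nu_\beta(b) = 0$.
\end{thm}
\begin{proof}
Fix $\beta \in \R$, write $q_n = q_n(\beta)$, and let $\omega_n$ be the Gibbs state of
$k_n$. The map $\tau \mapsto \tau \otimes \omega_1 \otimes \cdots \otimes \omega_n$
identifies $T(D)$ with $\KMS_\beta(B_n, \sigma^n)$. We have $\omega_n(1 \otimes (e_{11} +
e_{22})) = q_n$ and $\omega_n(z \otimes e_{33}) = (1 - q_n) \tr(z)$. So
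by~\eqref{eq:connecting} and Proposition~\ref{prop:BHS}, the $\KMS_\beta$ states of $B$
correspond to the sequences $(\tau_n)_{n \ge 0}$ in $T(D)$ such that
\begin{equation}\label{eq:compatible}
\tau_{n-1} = q_n \tau_n + (1 - q_n) \tr \circ \pi_n \quad\text{for all $n \ge 1$.}
\end{equation}
The restriction of the corresponding state to $D$ is $\tau_0$.

For $m \le n \le \infty$ put $q_{m,n} = \prod_{m < j \le n} q_j$. For each $\tau \in T(D)$,
the formula
\begin{equation}\label{eq:solution}
\tau_m = q_{m,\infty}\, \tau + \sum_{j > m} q_{m,j-1} (1 - q_j) \tr \circ \pi_j
\end{equation}
defines traces, because the coefficients sum to~1, and these traces
satisfy~\eqref{eq:compatible}. Conversely, iterating~\eqref{eq:compatible} gives
\[
\tau_m = q_{m,n} \tau_n + \sum_{m < j \le n} q_{m,j-1} (1 - q_j) \tr \circ \pi_j.
\]
So every solution of~\eqref{eq:compatible} has the form~\eqref{eq:solution}, with $\tau$ a
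weak$^*$ cluster point of $(\tau_n)$.

If $\beta = 0$, then every $q_n$ is $2/3$ and every $q_{m,\infty}$ is $0$. So there is
exactly one $\KMS_0$ state. The flow is inner on each $B_n$, so every trace of $B$ is
invariant. Hence $B$ has a unique trace.

If $\beta \neq 0$, put $z = e^{-|\beta| L^2}$. Then $1/q_n \le 1 + e^{-|\beta| \lambda_n} =
1 + z^{2^{n-1}}$, and so
\[
\frac{1}{q(\beta)} \le \prod_{n=1}^\infty \big(1 + z^{2^{n-1}}\big) = \frac{1}{1 - z}.
\]
This gives~\eqref{eq:qbound}. In particular $q(\beta) > 0$, so distinct $\tau$ give
distinct solutions. Taking $m = 0$ in~\eqref{eq:solution} gives~\eqref{eq:restriction},
with $\nu_\beta$ a countable convex combination of the $\tr \circ \pi_j$. So $\nu_\beta(b)
= 0$ by Lemma~\ref{lem:seed}(3).
\end{proof}

As $\beta \to 0$, the restrictions to $D$ of the $\KMS_\beta$ states shrink to a point. The
estimate~\eqref{eq:qbound} says that they do so slowly enough for us to
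solve~\eqref{eq:balance}.

\begin{cor}\label{cor:balanced}
For every $\beta \in \R$ there exists $\psi \in \KMS_\beta(B, \sigma)$ such that
$\psi(e^{-\beta b}) = 1$.
\end{cor}
\begin{proof}
For $\beta = 0$ take the trace. Otherwise put $s = |\beta|$ and $q = q(\beta)$. By
convexity, we have
\[
1 - \beta x \le e^{-\beta x} \le \cosh(\beta L) - \frac{x}{L} \sinh(\beta L)
    \quad\text{for $x \in [-L, L]$.}
\]
Since $\nu_\beta(b) = 0$, it follows that $1 \le \nu_\beta(e^{-\beta b}) \le \cosh(sL)$.

One of the traces $\tau_\pm$ of Lemma~\ref{lem:seed} takes the value $e^{s}$ at $e^{-\beta
b}$. By~\eqref{eq:restriction}, the corresponding $\KMS_\beta$ state $\psi_1$ satisfies
$\psi_1(e^{-\beta b}) \ge 1$. The other takes the value $e^{-s}$, and the corresponding
state $\psi_2$ satisfies
\begin{equation}\label{eq:psi2}
\psi_2(e^{-\beta b}) - 1 \le -q (1 - e^{-s}) + (1 - q)(\cosh(sL) - 1).
\end{equation}
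Since $L \ge 1$, we have $1 - e^{-sL} \le L(1 - e^{-s})$ and $L(e^{sL} - 1) \le e^{sL^2} -
1$. Using~\eqref{eq:qbound} at the last step, we obtain
\[
\cosh(sL) - 1 = \tfrac12 (e^{sL} - 1)(1 - e^{-sL})
    \le (e^{sL^2} - 1)(1 - e^{-s})
    \le \frac{q}{1 - q} (1 - e^{-s}).
\]
So~\eqref{eq:psi2} gives $\psi_2(e^{-\beta b}) \le 1$. A convex combination of $\psi_1$ and
$\psi_2$ now has the required property.
\end{proof}

\section{MF flows that are not approximately inner}\label{sec:notAI}

We give three examples, and in each the obstruction to approximate innerness is different.
The symbols $B$, $B_m$, $\sigma$ and $b$ are reused here with new meanings.

\subsection*{A simple nuclear example}

\begin{proposition}\label{prop:nuclear}
There are a unital simple AF algebra $B$ and a projection $p \in B$ such that the flow on
$A(B, \Z)$ associated to $(B, \Ad e^{itp}, 1 - 2p)$ is MF but not approximately inner.
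\end{proposition}
\begin{proof}
Put $l_0 = 1$ and $l_m = (2^m + 1) l_{m-1}$. Let $B_m = M_{l_m} \oplus M_{l_m}$, and embed
$B_{m-1}$ in $B_m$ by
\[
(x, y) \mapsto \big(\diag(x, \dots, x, y),\ \diag(y, \dots, y, x)\big),
\]
where the repeated entry occurs $2^m$ times. All multiplicities are positive, so the limit
$B$ is simple. Let $p = (1, 0) \in B_0$ and $b = 1 - 2p$.

Let $\varpi_m$ be the identity representation of $B_m$ on $\C^{2l_m}$, and put $h_m =
\varpi_m(p)$. By induction $h_m$ has rank $l_m$. So $h_m + \varpi_m(b) = 1 - h_m$ is
unitarily equivalent to $h_m$, and the flow is MF by Proposition~\ref{prop:MFmodels}(2).

Another induction shows that the normalised traces of the two summands of $B_m$ take the
values $\mp\prod_{j=1}^m \frac{2^j - 1}{2^j + 1}$ at $b$. Extend the first of these to a
state of $B$ for each $m$, and let $\tau$ be a weak$^*$ cluster point. Then $\tau$ is a
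trace, and $\tau(b) = -\prod_{j=1}^\infty \frac{2^j - 1}{2^j + 1} \neq 0$. By
Lemma~\ref{lem:rotation}, the flow is not approximately inner.
\end{proof}

\subsection*{A simple example with a unique trace}
Take $B = M_2$ and $G = \F_2$ in Notation~\ref{ntn:Bernoulli}. The flow $\bigotimes_G \Ad
e^{ite_{11}}$ on $C$ commutes with the shift, so it extends to a flow $\alpha$ on $A(M_2,
\F_2)$ that fixes every $u_g$. With $\Z^d$ in place of $\F_2$, this flow is approximately
inner \cite[Section~3]{Kis14}.

\begin{proposition}\label{prop:free}
The flow $\alpha$ on $A(M_2, \F_2)$ is MF but not approximately inner.
\end{proposition}
\begin{proof}
Write $A = A(M_2, \F_2)$. Choose finite sets $K_m$ increasing to $G$. Since $G$ is
residually finite, there are finite quotients $X_m$ of $G$ into which the $K_m$ inject. We
obtain unital embeddings $\Pi_m : \bigotimes_{K_m} M_2 \to \bigotimes_{X_m} M_2 =:
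M_{r_m}$. Let $V_m : G \to U(r_m)$ permute the tensor factors by translation. Then $\Pi :=
[\Pi_m]$ extends to $C$, and $(\Pi, V)$ is a covariant representation in $\QQ' := \prod
M_{r_m} / \bigoplus M_{r_m}$, where $V(g) = [V_m(g)]$.

Let $\mathcal{A}$ be the $*$-algebra of finite sums $x = \sum x_g u_g$ with each $x_g$
local, and let $\lambda$ be the regular representation of $G$. Since $C^*_r(G)$ is exact,
we have
\[
\limsup_m \Big\| \sum_g \Pi_m(x_g) V_m(g) \otimes \lambda(g) \Big\|
    = \Big\| \sum_g \Pi(x_g) V(g) \otimes \lambda(g) \Big\|_{\QQ' \otimes C^*_r(G)}.
\]
By Fell's absorption principle \cite[Proposition~4.1.7]{BO}, the right-hand side is at most
$\|x\|_A$. Haagerup and Thorbj{\o}rnsen \cite{HT} proved that there are finite-dimensional
unitary representations $\lambda_j$ of $G$ for which $\lambda(g) \mapsto [\lambda_j(g)]$
extends to an embedding of $C^*_r(G)$. Embeddings are completely isometric, so $\limsup_j
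\|\sum y_g \otimes \lambda_j(g)\| = \|\sum y_g \otimes \lambda(g)\|$ for every finite
family of matrices $y_g$ of a common size.

The algebra $\mathcal{A}$ is separable in the norm $\sum_g \|x_g\|$. So a diagonal argument
yields indices $j(m)$ such that the matrices
\[
\Phi_m(x) := \sum_g \Pi_m(x_g) V_m(g) \otimes \lambda_{j(m)}(g)
\]
satisfy $\limsup_m \|\Phi_m(x)\| \le \|x\|_A$ for all $x \in \mathcal{A}$. Thus $[\Phi_m]$
extends to a unital homomorphism on $A$. Put $H_m = \sum_{k \in X_m} e_{11}^{(k)} \otimes
1$. Then $H_m$ commutes with each $\Phi_m(u_g)$, and $\Ad e^{itH_m}(\Phi_m(x)) =
\Phi_m(\alpha_t(x))$ for local $x$ and large $m$. So $\alpha$ is MF by
Lemma~\ref{lem:simple} and Remark~\ref{rem:generators}.

For the second assertion, let $\tilde\tau$ be the trace of $A$, with associated norm
$\|\cdot\|_2$. The space $L^2(A, \tilde\tau)$ has an orthonormal basis consisting of the
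elements $w u_g$, where $g \in G$ and $w$ is a finite tensor product of Pauli matrices.
Conjugation by the $u_k$ permutes this basis. If $w \neq 1$, then the stabiliser of $w u_g$
preserves a nonempty finite subset of $G$, and so is trivial. If $w = 1$ and $g \neq e$,
then the stabiliser is the centraliser of $g$, which is cyclic. So the conjugation
representation on $L^2(A, \tilde\tau) \ominus \C 1$ is weakly contained in $\lambda$. As
$G$ is not amenable, this representation has no almost invariant vectors.

Suppose that $v_n \in A$ are unitaries with $\Ad v_n \to \alpha_\pi$ pointwise. Then
$\|[v_n, u_g]\| \to 0$ for all $g$, and so $\|v_n - \tilde\tau(v_n) 1\|_2 \to 0$. Hence
$\|v_n x v_n^* - x\|_2 \to 0$ for all $x \in A$. Since $\tilde\tau$ is faithful, this
forces $\alpha_\pi = \id$. But $\alpha_\pi(e_{12}^{(e)}) = -e_{12}^{(e)}$. So $\alpha$ is
not approximately inner.
\end{proof}

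\subsection*{An AF example}
Kishimoto's non-prime example \cite[Section~2]{Kis14} is a two-sided Toeplitz extension of
the rotation flow on $C(\mathbb{T})$. We apply the same construction, which is the
finite-section method of Toeplitz theory \cite{BS}, to a flow of Thomsen. By
\cite[Theorem~2.1]{Th21}, every unital infinite-dimensional simple AF algebra $Q$ carries a
$2\pi$-periodic flow $\gamma$ that has an AF fixed-point algebra and has no $\KMS_\beta$
state for $\beta \neq 0$. Fix such a pair $(Q, \gamma)$. By the theorem of Powers and Sakai
\cite{PS}, $\gamma$ is not approximately inner.

\begin{proposition}\label{prop:AF}
There is an MF flow on a unital AF algebra that has $(Q, \gamma)$ as an equivariant
quotient. This flow is not approximately inner.
\end{proposition}
\begin{proof}
Let $Q_k = \{x : \gamma_t(x) = e^{ikt} x \text{ for all } t\}$, and represent $Q$
faithfully and unitally on $\HH$. On $\ell^2(\Z)$ let $S$ be the bilateral shift, let $N$
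be the operator of multiplication by the coordinate, and let $e_{ij}$ be the matrix units.
We regard these as operators on $\HH \otimes \ell^2(\Z)$. Since $C^*(S) \cong
C(\mathbb{T})$, there is a unital homomorphism $\pi$ on $Q$ with $\pi(x) = x \otimes S^k$
for $x \in Q_k$. Let
\[
J = \clsp\{x \otimes e_{ij} : i, j \in \Z,\ x \in Q_{i-j}\}.
\]
This is a $C^*$-algebra that is normalised by $S$, and $\pi(Q) J \subseteq J$.

We claim that $J$ is AF. The ideal generated by $e_{jj}$ has the AF algebra $Q_0$ as a full
corner, and so it is AF by \cite{Bro77}. Extensions of AF algebras by AF algebras are AF
\cite{Bro82}, so finite sums of these ideals are AF. These sums have dense union in $J$,
which proves the claim.

Let $P_n$, $P_+$ and $P_-$ be the projections onto the coordinates in $[0, n]$, $[0,
\infty)$ and $(-\infty, 0]$. The hereditary subalgebras $J_n = P_n J P_n$ and $J_\pm =
P_\pm J P_\pm$ are AF. For $x \in Q$, $y \in J_+$ and $z \in J_-$, define elements of
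$\prod J_n / \bigoplus J_n$ by
\[
T(x) = [P_n \pi(x) P_n], \qquad j_+(y) = [P_n y P_n], \qquad
j_-(z) = [P_n S^n z S^{-n} P_n].
\]
Checking on finitely supported matrices shows that $j_+$ and $j_-$ are injective
homomorphisms with orthogonal ranges. Let $I$ be the sum of these ranges. For homogeneous
$x, x'$ and finitely supported $y \in J_\pm$ we have
\[
T(xx') - T(x) T(x') = \sum_\pm j_\pm\big(P_\pm \pi(x) (1 - P_\pm) \pi(x') P_\pm\big)
\quad\text{and}\quad
T(x) j_\pm(y) = j_\pm(P_\pm \pi(x) y).
\]
So the closure $A$ of $T(Q) + I$ is a unital $C^*$-algebra with $I$ as an ideal, and $T$
induces a surjective homomorphism $Q \to A/I$. A dense set of elements of $I$ annihilate
the nonzero projection $[e_{\lfloor n/2 \rfloor, \lfloor n/2 \rfloor}]$, so $1 \notin I$.
Since $Q$ is simple, $A/I \cong Q$. Hence $A$ is AF by \cite{Bro82}.

Put $H_n = N P_n \in J_n$. The automorphism $\prod_n \Ad e^{itH_n}$ takes the displayed
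lift of $T(x)$ to that of $T(\gamma_t(x))$, and the displayed lift of $j_\pm(y)$ to that of
$j_\pm(e^{itN} y e^{-itN})$. So these lifts have norm-continuous orbits, and we obtain a
flow $\alpha$ on $A$ that induces $\gamma$ on $A/I$. Null sequences also have
norm-continuous orbits, so every lift of every element of $A$ does. Approximate innerness
passes to quotients, so $\alpha$ is not approximately inner.

Finally, choose lifts $(a_{i,n})_n$ of the terms of a dense sequence $(a_i)$ in $A$. The
element $H_n$ has finite spectrum and $J_n$ is AF. So there is a finite-dimensional unital
subalgebra $J'_n \subseteq J_n$ that contains $H_n$, and that contains $a_{1,n}, \dots,
a_{n,n}$ to within $1/n$. Then $A \subseteq \prod J'_n / \bigoplus J'_n$. Embedding each
$J'_n$ unitally in a matrix algebra gives an equivariant embedding of $A$ in $\QQ_H$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

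It remains to feed the direct limit of Section~\ref{sec:limit} into the construction of
Section~\ref{sec:Bernoulli}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~(1), let $(B, \sigma)$ and $b \in D \subseteq B$ be as in Notation~\ref{ntn:limit}. The
algebra $B$ is simple by Lemma~\ref{lem:Bsimple}, and has a unique trace by
Theorem~\ref{thm:limitKMS}. It contains a unital copy of $M_3$, and hence a unitary of
trace zero. So Lemma~\ref{lem:simple} shows that $A := A(B, \Z)$ is simple and has a unique
trace. Each $B_n$ has a unital finite-dimensional representation, so $A$ is MF by
Proposition~\ref{prop:MFmodels}(1). Let $\alpha$ be the flow associated to $(B, \sigma,
b)$. By Corollary~\ref{cor:balanced} and Proposition~\ref{prop:balance}, $\alpha$ has a
$\KMS_\beta$ state for every $\beta \in \R$.

Suppose that $\alpha$ is MF. Since $\sigma$ fixes $D$ pointwise, $\alpha$ fixes the range
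of the unital homomorphism $x \mapsto \kappa(x)^{(-1)}$ from $C^*(\F_\infty)$ to $A$. By
Proposition~\ref{prop:amenableKMS}, there is a $\KMS_1$ state $\phi$ whose composition with
this homomorphism is amenable. The formula $\tau(x) = \phi(x^{(-1)})$ defines a trace of
$D$, and $\tau \circ \kappa$ is amenable. So $\tau(e^{-b}) > 1$ by
Lemma~\ref{lem:seed}(2). But Proposition~\ref{prop:balance} gives $\tau(e^{-b}) = 1$. This
contradiction shows that $\alpha$ is not MF.

For~(2), the algebra $A(M_2, \F_2)$ is simple and has a unique trace by
Lemma~\ref{lem:simple}. It is exact because it is the reduced crossed product of a nuclear
algebra by an exact group. Proposition~\ref{prop:free} provides the flow.

For~(3), the algebra of Proposition~\ref{prop:nuclear} is simple by
Lemma~\ref{lem:simple}, and it is nuclear because it is a crossed product of an AF algebra
by $\Z$. The final statement is Proposition~\ref{prop:AF}.
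\end{proof}

\begin{remark}\label{rem:limits}
The algebra in Theorem~\ref{thm:main}(1) contains $C^*(\F_\infty)$, so it is not exact, and
the AF algebra of Proposition~\ref{prop:AF} is not simple. Our examples therefore do not
decide whether the second implication in~\eqref{eq:chain} can be reversed for simple
nuclear $C^*$-algebras, or whether the first can be reversed for simple AF algebras.
\end{remark}

\end{document}
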